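\documentclass[11pt]{article}
\usepackage[a4paper, margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{case}{Case}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dist}{\mathtt{b}}

\title{$k$-partite distance of $K_{r+1}$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sudakov conjectured that for $r\ge3$ the Tur\'an graph is the $K_{r+1}$-free graph farthest from being bipartite. We show that the corresponding statement for $k$-partite graphs is false for every $k\ge 6$ and all large $r$, and that it has counterexamples with $r>k$ for every $k\ge3$. For $k\geq 6$ the Tur\'an graph is beaten by a Kneser graph, already in the coefficient of $1/r$. We also show that, for large $k$, the maximum distance of an $n$-vertex $K_{r+1}$-free graph from being $k$-partite is asymptotically $\frac{n^2}{2}k^{-1-\Theta(1/r)}$, uniformly in $r\ge3$.
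\end{abstract}

\section{Introduction}

How many edges must be removed from a $K_{r+1}$-free graph on $n$ vertices to make it $k$-partite? The first case, $r=k=2$, is an old problem of Erd\H{o}s \cite{Erdos}. He conjectured that the answer is $\frac{n^2}{25}$, attained by blowups of the pentagon.

For $K_4$-free graphs and $k=2$ the answer is known. Sudakov \cite{Sudakov} proved that it is $\frac{n^2}{9}$, attained by the Tur\'an graph $T_3(n)$. Reiher \cite{Reiher} showed that the same graph is extremal for the sparse half problem. Recently, Balogh, Buczek, Grzesik and Kuc found a common strengthening of these two results.

\begin{theorem}[Balogh, Buczek, Grzesik and Kuc \cite{BBGK}]
Any $n$-vertex graph without $K_4$ has a balanced bipartition with at most $\frac{n^2}{9}$ edges inside the two classes.
\end{theorem}

Sudakov proposed that Tur\'an graphs are extremal for all larger cliques as well.

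\begin{conjecture}[Sudakov \cite{Sudakov}]\label{conj}
For $r\ge3$, the $K_{r+1}$-free graph on $n$ vertices that is farthest from being bipartite is the Tur\'an graph $T_r(n)$.
\end{conjecture}

Hu, Lidick\'y, Martins, Norin and Volec \cite{HLMNV} proved the case $r=5$ using flag algebras. Moreover, F\"uredi's stability theorem \cite{Furedi} easily gives Conjecture~\ref{conj} up to an error of $O(n^2/r^2)$, see Observation~\ref{two}.

For more classes, two regimes have been studied. When $k=r$ and the number of edges is close to the Tur\'an number, the problem was solved asymptotically in \cite{BCLLP} and exactly by Kor\'andi, Roberts and Scott \cite{KRS}. When $r$ is fixed and $k$ grows, there is the following bound, which its authors conjectured to be tight.

\begin{theorem}[Fox, Himwich and Mani \cite{FHM}]\label{fhm}
For every $r\ge2$ there is $c_r$ such that every $K_{r+1}$-free graph on $n$ vertices can be made $k$-partite by removing at most $c_r n^2/k^{r/(r-1)}$ edges.
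\end{theorem}

In this work we consider the regime of Conjecture~\ref{conj}, in which $k$ is fixed and $r$ is large. Let $\dist_k(G)$ be the least number of edges whose removal makes $G$ $k$-partite, and let
$$D(r,k):=\sup\left\{\frac{\dist_k(G)}{|V(G)|^2} : G \text{ is $K_{r+1}$-free}\right\}.$$
Denote by $\tau(r,k)$ the value of this ratio for $T_r(n)$ with $r\mid n$. For fixed $k$ we have
$$\tau(r,k)=\frac1{2k}-\frac1{2r}+O(r^{-2}).$$
The natural extension of Conjecture~\ref{conj} would say that $D(r,k)=\tau(r,k)$, at least when $r$ is large in terms of $k$. Our main result is that for $k\ge6$ this fails, and that even the coefficient of $1/r$ is wrong.

\begin{theorem}\label{main}
For every $k\ge6$ and all sufficiently large $r$,
$$D(r,k)\ \ge\ \frac1{2k}-\frac{0.499}{r}\ >\ \tau(r,k).$$
If $k\ge70$, then $D(r,k)>\tau(r,k)$ for every $r\ge2$.
\end{theorem}

The example is the Kneser graph of the $2$-element subsets of a set of size $2r+1$. It has about twice as many non-edges as the Tur\'an graph, but no partition into many classes can keep enough of them inside its classes. A second construction gains less, but works for fewer classes.

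\begin{theorem}\label{pentagon}
If $r=km\ge3$, $k\geq 2$ and $9(m-1)<2km$, then $D(r,k)>\tau(r,k)$. In particular, this holds for every $k\ge5$ and every multiple $r$ of $k$, and for every $k\ge3$ with $r=2k$.
\end{theorem}

Our last result shows how far the Tur\'an graph is from the truth when $k$ is large.

\begin{theorem}\label{general}
For all $r\ge3$ and $k\ge2$,
$$\frac1{2k}\left(3\cdot10^4\,k\ln^2k\right)^{-\frac{2}{r-2}}\ \le\ D(r,k)\ \le\ \frac1{2k}\cdot\frac{r-1}{r-2}\,k^{-\frac1{r-1}}.$$
If $k$ divides the number of vertices, the upper bound is achieved by a balanced partition.
\end{theorem}

The upper bound is Theorem~\ref{fhm} with $c_r=\frac{r-1}{2(r-2)}$. The lower bound is a standard random construction. What matters in both is that the estimates remain accurate for large $r$. If $k\to\infty$ and $r/\ln k\to\infty$, they give
$$\left(\tfrac12-o(1)\right)\frac{\ln k}{kr}\ \le\ \frac1{2k}-D(r,k)\ \le\ (1+o(1))\frac{\ln k}{kr},$$
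whereas $\frac1{2k}-\tau(r,k)$ has order $\frac1r$ for all $r\ge k$.

These results do not determine $D(r,k)$ exactly, and they decide neither Conjecture~\ref{conj} nor the conjecture of Erd\H{o}s. They show that $k\in\{2,3,4\}$ are the only values for which the Tur\'an graph can be extremal for all large $r$. We do not know whether it is extremal for $k=3$ and $k=4$.

The proof of Theorem~\ref{main} has two steps. A partition of the Kneser graph is an edge-coloring of a complete graph, and it is good when many pairs of incident edges have the same color. By Goodman's counting argument \cite{Goodman}, such a coloring also has many monochromatic triangles. We then show that a color class of density at most $\frac16$ cannot be rich in both. This uses a sharp inequality that interpolates between the asymptotic form of the theorem of Ahlswede and Katona \cite{AK} and the Kruskal--Katona bound for triangles.

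Section~\ref{sec:notation} fixes the notation and Section~\ref{sec:simple} collects some simple facts. Theorem~\ref{pentagon} is proved in Section~\ref{sec:pentagon}. The inequality mentioned above is proved in Section~\ref{sec:cherries} and applied in Section~\ref{sec:kneser} to obtain Theorem~\ref{main}. Section~\ref{sec:general} contains the proof of Theorem~\ref{general}.

\section{Notation}\label{sec:notation}

We write $N(v)$ for the neighborhood of a vertex $v$, $\deg(v)$ for its degree, and $e(U)$ for the number of edges inside a set $U$. The numbers of edges and triangles of a graph $F$ are $e(F)$ and $t(F)$. A \emph{cherry} is a pair of distinct edges with a common endpoint.

As in \cite{BBGK}, a \emph{class-edge} of a vertex partition is an edge with both endpoints in the same class. Classes may be empty. Thus $\dist_k(G)$ is the minimum number of class-edges over all partitions of $V(G)$ into $k$ classes. The \emph{$s$-blowup} of $G$ is obtained by replacing every vertex by an independent set of size $s$ and every edge by a complete bipartite graph.

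\begin{definition}
For a graph $F$ on $N$ vertices, its \emph{edge}, \emph{cherry} and \emph{triangle densities} are
$$\delta(F):=\frac{2e(F)}{N^2},\qquad P(F):=\frac1{N^3}\sum_{v}\deg(v)^2,\qquad T(F):=\frac{6t(F)}{N^3}.$$
\end{definition}

\begin{definition}
The \emph{Kneser graph} $KG_r$ has as its vertices the edges of $K_{2r+1}$. Two of them are adjacent if they are disjoint.
\end{definition}

A clique in $KG_r$ is a matching in $K_{2r+1}$, so $KG_r$ is $K_{r+1}$-free.

\section{Simple cases}\label{sec:simple}

\subsection{Blowups}

Call two vertices \emph{twins} if they have the same neighborhood. The following observation is standard.

\begin{observation}\label{blowup}
Every graph has an optimal partition into $k$ classes in which twins lie in the same class. If $H$ is the $s$-blowup of $G$, then $\dist_k(H)=s^2\dist_k(G)$.
\end{observation}

\begin{proof}
Take an optimal partition. In every maximal set of twins, independently choose a random vertex and move the whole set to the class of this vertex. The expected number of class-edges does not change, which proves the first statement. The second one follows by applying the first to $H$.
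\end{proof}

Blowups of $K_{r+1}$-free graphs are $K_{r+1}$-free. Hence each example below gives arbitrarily large examples with the same ratio $\dist_k(G)/|V(G)|^2$.

\subsection{Tur\'an graphs}

\begin{observation}\label{turan}
Let $j$ be the remainder of $r$ modulo $k$. Then
$$\tau(r,k)=\frac1{2k}-\frac1{2r}+\frac{j(k-j)}{2kr^2}.$$
If $r\ge k$, then $\tau(r,k)\le\frac1{2k}-\frac{\sqrt2-1}{r}$.
\end{observation}

\begin{proof}
By Observation~\ref{blowup}, $\tau(r,k)=\dist_k(K_r)/r^2$. An optimal partition of $K_r$ has class sizes $m_i$ differing by at most one, so
$$2\dist_k(K_r)=\sum_i m_i^2-r=\frac{r^2}{k}+\frac{j(k-j)}k-r.$$
If $r\ge k$, then $r\ge k+j$. With $x=j/k$ we get
$\frac{j(k-j)}{kr}\le\frac{x(1-x)}{1+x}\le3-2\sqrt2$.
\end{proof}

\subsection{Two classes}

For comparison with Theorem~\ref{main}, we record that for $k=2$ the Tur\'an graph does give the correct coefficient of $1/r$. The connection between F\"uredi's theorem and Conjecture~\ref{conj} is also the starting point of \cite{HLMNV}.

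\begin{observation}\label{two}
For every $r\ge2$ we have $D(r,2)\le\frac14-\frac1{2r}+\frac3{4r^2}$.
\end{observation}

\begin{proof}
Put $\varphi=\frac{r-1}{2r}$ and let $G$ be a $K_{r+1}$-free graph with $n$ vertices and $\varphi n^2-t$ edges. If $t\ge\frac{n^2}{2r}$, a random bipartition suffices. Otherwise we use F\"uredi's theorem \cite{Furedi}, which states that $G$ can be made $r$-partite by removing at most $t$ edges. Split the $r$ parts at random into two groups whose sizes differ by at most one. Two given parts land in the same group with probability at most $\varphi$. Therefore
$$\dist_2(G)\le\varphi\, e(G)+(1-\varphi)t=\varphi^2n^2+\frac tr\le\left(\frac14-\frac1{2r}+\frac3{4r^2}\right)n^2.\qedhere$$
\end{proof}

\section{Graphs with a pentagon}\label{sec:pentagon}

Joins of a blown-up pentagon with a complete multipartite graph are the usual extremal examples in stability versions of Tur\'an's theorem \cite{AES,BCLLP,KRS}. We use one in which the whole pentagon is only slightly larger than a single part.

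\begin{proof}[Proof of Theorem~\ref{pentagon}]
Let $G$ consist of a pentagon and a complete $(r-2)$-partite graph with parts of size $4$, with all edges between them. Then $G$ is $K_{r+1}$-free and has $n=4km-3$ vertices. Put $B=8km(m-1)-12(m-1)$. By Observation~\ref{turan},
$$\tau(r,k)\,n^2=\frac{m-1}{2km}(4km-3)^2=B+\frac{9(m-1)}{2km}<B+1.$$
So it is enough to show that $\dist_k(G)\ge B+1$.

By Observation~\ref{blowup}, there is an optimal partition that splits no part of size $4$. Suppose that its $i$-th class contains $m-s_i$ such parts and $w_i$ vertices of the pentagon. The $s_i$ are integers, possibly negative, and $\sum_i s_i=2$, $\sum_i w_i=5$. Let $h$ be the number of class-edges within the pentagon. Then
$$\dist_k(G)=\sum_{i=1}^k\Big(8(m-s_i)(m-s_i-1)+4(m-s_i)w_i\Big)+h=B+X,$$
where
$$X=4+8\sum_i s_i^2-4\sum_i s_iw_i+h.$$
We show that the integer $X$ is positive. Let $s=\max_i s_i\ge1$, and note that $\sum_i s_iw_i\le5s$.

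\begin{case} $s=1$. \end{case}
Here $\sum_i s_i^2\ge2$, so $X\ge h\geq 0$. If $X=0$, then $h=0$, $\sum_i s_i^2=2$ and $\sum_i s_iw_i=5$. The last two equalities place the pentagon inside two classes, which contradicts $h=0$.

\begin{case} $s=2$. \end{case}
If $\sum_i s_i^2\ge5$, then $X\ge4$. Otherwise only one $s_i$, say $s_1$, is nonzero, and $X=36-8w_1+h$. This is positive if $w_1\le4$. If $w_1=5$, then $h=5$ and $X=1$.

\begin{case} $s\ge3$. \end{case}
Here $X\ge4+8s^2-20s>0$.
\end{proof}

\section{Cherries and triangles}\label{sec:cherries}

Among graphs of a given edge density $\delta$, the triangle density is asymptotically maximized by a \emph{quasi-clique}, that is, a clique together with isolated vertices. It has $P=T=\delta^{3/2}$. For $\delta<\frac12$, the cherry density is instead maximized by a \emph{quasi-star}, the complement of a quasi-clique \cite{AK}. We show that no graph beats both of them for any nonnegative combination of the two densities.

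For $\lambda\ge0$ and $\delta\in[0,1]$, let $\alpha=1-\sqrt{1-\delta}$ and
$$M_\lambda(\delta):=\max\left\{\frac\delta2+\Big(\lambda+\frac12\Big)(3\alpha^2-2\alpha^3),\ (1+\lambda)\delta^{3/2}\right\}.$$
The derivatives of the two expressions with respect to $\delta$ are
\begin{equation}\label{lipschitz}
\tfrac12+3\left(\lambda+\tfrac12\right)\alpha\qquad\text{and}\qquad\tfrac32(1+\lambda)\sqrt\delta,
\end{equation}
so $M_\lambda$ is Lipschitz.

\begin{theorem}\label{cherries}
Fix $\lambda\ge0$. Every graph $F$ on $N$ vertices satisfies
$$P(F)+\lambda T(F)\le M_\lambda(\delta(F))+O(1/N).$$
\end{theorem}

We begin with the well-known reduction to threshold graphs by the compression of Kelmans \cite{Kelmans}.

\begin{lemma}\label{threshold}
Let $F$ maximize $P+\lambda T$ among graphs with $N$ vertices and $e\geq 1$ edges. Then the vertices can be labeled $1,\dots,N$ so that the following holds for some integers $N\ge h_1\ge\dots\ge h_s>s$. For $i<j$, the pair $ij$ is an edge if and only if $i\le s$ and $j\le h_i$.
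\end{lemma}

\begin{proof}
For distinct vertices $u,v$, let $C$ be their common neighborhood, and let
$$X=N(u)\setminus(C\cup\{v\}),\qquad Y=N(v)\setminus(C\cup\{u\}).$$
Replace the edges from $u$ to $X$ by edges from $v$ to $X$. The sum of squares of the degrees increases by $2|X||Y|$. The number of triangles containing exactly one of $u,v$ changes from $e(C\cup X)+e(C\cup Y)$ to $e(C)+e(C\cup X\cup Y)$, so it does not decrease. Other triangles are not affected. By maximality, $X$ or $Y$ is empty.

Label the vertices in non-increasing order of degree. Then $N(j)\setminus\{i\}\subseteq N(i)$ whenever $i<j$. It remains to take $s$ to be the last vertex that has a later neighbor, and $h_i$ to be the last neighbor of $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cherries}]
We may assume that $F$ is as in Lemma~\ref{threshold}. Put $\sigma=s/N$ and $h(x)=h_{\lceil Nx\rceil}/N$ for $x\in(0,\sigma]$. Call two points $x<y$ of $(0,1]$ adjacent if $x\le\sigma$ and $y\le h(x)$. For points in different intervals $(\frac{i-1}N,\frac iN]$, this agrees with adjacency in $F$. So the three densities of this continuous graph differ from those of $F$ by $O(1/N)$. We denote them by $\delta,P,T$. As $M_\lambda$ is Lipschitz, it suffices to prove $P+\lambda T\le M_\lambda(\delta)$.

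Let $f(x)=h(x)-x>0$ for $x\in(0,\sigma]$. A triple $x<y<z$ is a triangle if $y$ and $z$ are adjacent. It spans exactly one cherry if $x$ and $z$ are adjacent but $y$ and $z$ are not. Otherwise it spans no cherry. Hence
\begin{equation}\label{densities}
\delta=2\int_0^\sigma f\,dx,\qquad T=6\int_0^\sigma xf\,dx,\qquad P=\int_0^\sigma\left(f^2+4xf\right)dx.
\end{equation}

We now change the variable to $R=\int_x^\sigma f$, which runs over $[0,\delta/2]$, and put $g=f^2-2R$. On each interval where $h$ is constant we have $dg/dx=-2f+2f=0$. At each jump of $h$, the function $g$ decreases with $x$. Also $g(\sigma)=f(\sigma)^2\ge0$ and $g(0^+)\le1-\delta$. Therefore, as a function of $R$, $g$ is a non-decreasing step function with values in $[0,1-\delta]$.

Put $\mu=4+6\lambda$. Since $\int_0^\sigma xf\,dx=\int_0^\sigma R\,dx$, formulas \eqref{densities} give
\begin{equation}\label{functional}
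P+\lambda T=\int_0^{\delta/2}\Phi(g(R),R)\,dR,\qquad\text{where}\quad
\Phi(g,R):=\sqrt{g+2R}+\frac{\mu R}{\sqrt{g+2R}}.
\end{equation}

We claim that $g$ can be replaced by a constant in $[0,1-\delta]$ without decreasing the integral in \eqref{functional}. For $0\le g_1<g_2$ and $R>0$,
$$\Phi(g_2,R)-\Phi(g_1,R)=\left(\sqrt{g_2+2R}-\sqrt{g_1+2R}\right)\left(1-\frac{\mu}{\sqrt{(g_1/R+2)(g_2/R+2)}}\right).$$
The first factor is positive and the second is decreasing in $R$. Suppose that two consecutive steps of $g$ have values $g_1<g_2$ and meet at $R_0$. If $\Phi(g_2,R_0)\ge\Phi(g_1,R_0)$, then the same inequality holds for all $R<R_0$, and we raise the first step to $g_2$. Otherwise $\Phi(g_2,R)<\Phi(g_1,R)$ for all $R>R_0$, and we lower the second step to $g_1$. In both cases $g$ stays non-decreasing, the number of steps drops, and the integral does not decrease. Repeating this proves the claim.

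A constant $g\in[0,1-\delta]$ corresponds to $h\equiv b$ and $\sigma=a$, where
$$b=\sqrt{g+\delta},\qquad a=b-\sqrt g\in\left[\alpha,\sqrt\delta\right].$$
Here $b=(\delta+a^2)/(2a)$, and \eqref{densities} gives
$$T=3a^2b-2a^3=\frac{3a\delta-a^3}{2},\qquad P=ab^2+a^2b-a^3=\frac{b\delta+T}{2}.$$
Consequently, the integral in \eqref{functional} is at most
$$\psi(a):=\frac{\delta(\delta+a^2)}{4a}+\Big(\lambda+\frac12\Big)\frac{3a\delta-a^3}{2}$$
for some $a\in[\alpha,\sqrt\delta]$. We have
$$\psi'(a)=(\delta-a^2)\left(\frac32\Big(\lambda+\frac12\Big)-\frac{\delta}{4a^2}\right).$$
On $[\alpha,\sqrt\delta]$ this can change sign only from negative to positive, so the maximum of $\psi$ is attained at an endpoint. The endpoints have $b=1$ and $b=\sqrt\delta$, respectively, and give the two expressions in the definition of $M_\lambda(\delta)$.
\end{proof}

We will use the following numerical consequence.

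\begin{lemma}\label{numbers}
Every graph $F$ on $N$ vertices with $\delta=\delta(F)$ satisfies
$$P(F)+0.55\,T(F)\le0.6352\,\delta+4\max\left\{\delta-\tfrac16,0\right\}+O(1/N).$$
\end{lemma}

\begin{proof}
Apply Theorem~\ref{cherries} with $\lambda=0.55$. If $0<\delta\le\frac16$, then $\alpha<0.08713$. Since $\delta=\alpha(2-\alpha)$, we get
$$\frac{M_\lambda(\delta)}{\delta}=\max\left\{\frac12+1.05\cdot\frac{\alpha(3-2\alpha)}{2-\alpha},\ 1.55\sqrt\delta\right\}\le\max\{0.6352,\ 0.6328\},$$
as both expressions are increasing in this range. For $\delta>\frac16$ we use that both derivatives in \eqref{lipschitz} are less than $4$.
\end{proof}

\section{Kneser graphs}\label{sec:kneser}

Throughout this section $N=2r+1$, and $n=\binom N2=r(2r+1)$ is the number of vertices of $KG_r$. Fix an optimal partition of $KG_r$ into $k$ classes. It is a decomposition of $K_N$ into spanning subgraphs $F_1,\dots,F_k$. We write
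$$e_i=e(F_i),\qquad\delta_i=\delta(F_i)=\frac{2e_i}{N^2},\qquad P=\sum_{i}P(F_i),\qquad T=\sum_{i}T(F_i).$$

\begin{lemma}\label{count}
We have
\begin{equation}\label{cost}
2\dist_k(KG_r)=\sum_{i}e_i^2-N^3P+n
\end{equation}
and
\begin{equation}\label{goodman}
P\le\frac13+\frac23T.
\end{equation}
\end{lemma}

\begin{proof}
Let $c$ be the total number of cherries in $F_1,\dots,F_k$. The degrees in these graphs sum to $2n$, so $2c=N^3P-2n$. Two edges of $F_i$ form a class-edge of $KG_r$ unless they form a cherry. Hence $\dist_k(KG_r)=\sum_i\binom{e_i}2-c$, which is \eqref{cost}.

A triangle of $K_N$ contains three of the counted cherries if it lies in one $F_i$, and at most one otherwise. Thus $c\le\binom N3+2\sum_it(F_i)$, and
$$N^3P\le2\binom N3+2n+\frac23N^3T\le\frac{N^3}3+\frac23N^3T.\qedhere$$
\end{proof}

\begin{lemma}\label{six}
For every fixed $k\ge6$,
$$\frac{\dist_k(KG_r)}{n^2}\ge\frac1{2k}-\frac{0.4988}{r}-O(r^{-2}).$$
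\end{lemma}

\begin{proof}
The average $\bar\delta$ of the numbers $\delta_i$ is at most $\frac1k\le\frac16$. Put $z=\big(\sum_i(\delta_i-\bar\delta)^2\big)^{1/2}$. Then $\sum_i\max\{\delta_i-\frac16,0\}\le\sqrt k\,z$. Summing Lemma~\ref{numbers} over all classes, we obtain
$$P+0.55\,T\le0.6352+4\sqrt k\,z+O(1/N).$$
By \eqref{goodman}, the left-hand side is at least $1.825P-0.275$. Since $0.9102/1.825<0.4988$, it follows that
$$P\le0.4988+3\sqrt k\,z+O(1/N).$$
On the other hand, $\sum_ie_i^2=\frac{n^2}k+\frac{N^4z^2}4$. Substituting into \eqref{cost} gives
$$2\dist_k(KG_r)\ge\frac{n^2}k-0.4988N^3+\left(\frac{N^4z^2}{4}-3\sqrt k\,N^3z\right)-O(N^2).$$
The expression in parentheses is at least $-9kN^2$. To finish, divide by $2n^2$ and use $\frac{N^3}{2n^2}=\frac1r+\frac1{2r^2}$.
\end{proof}

For larger $k$ we can do without Theorem~\ref{cherries}, and this gives a bound with no error term.

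\begin{lemma}\label{seventy}
If $r\ge k\ge25$, then
$$\frac{\dist_k(KG_r)}{n^2}\ge\frac1{2k}-\left(\frac13+\frac2{3\sqrt k}\right)\frac1r.$$
\end{lemma}

\begin{proof}
Every graph $F$ satisfies $T(F)\le\delta(F)^{3/2}$, because $6t(F)$ and $2e(F)$ are the sums of the cubes and of the squares of its eigenvalues. By \eqref{goodman} and the inequality $2\delta^{3/2}\le\delta/\sqrt k+\sqrt k\,\delta^2$,
$$P\le\gamma+\frac{\sqrt k}3\sum_i\delta_i^2,\qquad\text{where}\quad\gamma=\frac13+\frac1{3\sqrt k}\le\frac25.$$
Since $3N>4\sqrt k$ and $\sum_ie_i^2\ge n^2/k$, formula \eqref{cost} gives
\begin{align*}
\frac{2\dist_k(KG_r)}{n^2}&\ge\left(1-\frac{4\sqrt k}{3N}\right)\frac1k-\gamma\left(\frac2r+\frac1{r^2}\right)+\frac1{r(2r+1)}\\
&\ge\frac1k-\frac{2}{3\sqrt k\,r}-\frac{2\gamma}r.
\end{align*}
In the last step we used $N\geq 2r$ and $\gamma\le\frac25\le\frac r{2r+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
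The first statement follows from Lemma~\ref{six} and Observation~\ref{turan}.

Now let $k\ge70$, so that $\frac13+\frac2{3\sqrt k}<0.414<\sqrt2-1$. If $r\ge k$, then Lemma~\ref{seventy} and Observation~\ref{turan} give $D(r,k)>\tau(r,k)$. If $2\le r<k$, then $\tau(r,k)=0$, while $D(r,k)>0$ because there are triangle-free graphs of chromatic number greater than $k$.
\end{proof}

\section{General case}\label{sec:general}

The upper bound in Theorem~\ref{general} comes from repeatedly removing a sparse set. We find such a set by the usual passage to a large neighborhood.

\begin{lemma}\label{sparse}
Let $r\ge2$ and $1\le s\le n$. Every $K_{r+1}$-free graph $G$ on $n$ vertices has a set of $s$ vertices spanning at most $\frac{s^2}2\left(\frac sn\right)^{1/(r-1)}$ edges.
\end{lemma}

\begin{proof}
We use induction on $r$. Put $\rho=(s/n)^{1/(r-1)}$. If $e(G)\le\rho n^2/2$, then a random set of $s$ vertices spans at most $\rho s^2/2$ edges in expectation. Otherwise some vertex $v$ has degree $d>\rho n\ge s$. If $r=2$, then $N(v)$ is independent and we are done. If $r\ge3$, we apply the induction hypothesis to the $K_r$-free graph induced on $N(v)$. This suffices, since $s/d<\rho^{r-2}$.
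\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
For the upper bound, let $G$ be a $K_{r+1}$-free graph on $n$ vertices. By Observation~\ref{blowup} we may assume that $n=ks$ for an integer $s$. For $j=k,k-1,\dots,1$, apply Lemma~\ref{sparse} to the $js$ vertices not used so far, and make the resulting set of size $s$ a class. We obtain a balanced partition in which the number of class-edges is at most
$$\frac{s^2}2\sum_{j=1}^kj^{-\frac1{r-1}}\le\frac{s^2}2\int_0^kx^{-\frac1{r-1}}\,dx=\frac{n^2}{2k}\cdot\frac{r-1}{r-2}\,k^{-\frac1{r-1}}.$$

For the lower bound, put
$$K=10^4k\ln^2k,\qquad p=K^{-\frac2{r-2}},\qquad n=\left\lfloor\frac{(r+1)K}{3p}\right\rfloor.$$
Note that $n\ge\frac{rK}{3p}\ge rk$ and $1\le\ln K\le16\ln k$. The expected number of copies of $K_{r+1}$ in the random graph $G(n,p)$ is at most
$$\left(\frac{\mathrm e\,n\,p^{r/2}}{r+1}\right)^{r+1}\le\left(\frac{\mathrm e}3\right)^{r+1}<0.7.$$

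Fix a partition of the vertices into $k$ classes, and let $m$ be the number of pairs inside the classes. By convexity,
$$m\ge\frac{n(n-k)}{2k}\ge\left(1-\frac1r\right)\frac{n^2}{2k}\ge\frac{n^2}{3k},\qquad\text{so}\qquad pm\ge\frac{nrK}{9k}.$$
Also $1-p\le\ln\frac1p\le\frac{6\ln K}r$. By Bernstein's inequality, the probability that this partition has fewer than $(1-\frac1r)pm$ class-edges is at most
$$\exp\left(-\frac{pm}{2r^2(1-p)+2r/3}\right)\le\exp\left(-\frac{pm}{13r\ln K}\right)\le\exp\left(-\frac{nK}{117k\ln K}\right)\le k^{-5n}.$$
There are $k^n$ partitions and $k^{-4n}<0.3$. Hence some $K_{r+1}$-free graph $G$ on $n$ vertices satisfies
$$\frac{\dist_k(G)}{n^2}\ge\left(1-\frac1r\right)^2\frac p{2k}\ge\frac1{2k}(\mathrm eK)^{-\frac2{r-2}},$$
where we used $1-\frac1r\ge\mathrm e^{-1/(r-2)}$. Since $\mathrm e<3$, the proof is complete.
\end{proof}

\end{document}
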